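# A SHORT PROOF OF THE CONSISTENCY AND ASYMPTOTIC NORMALITY OF LIKELIHOOD-TYPE ESTIMATORS IN GARCH PROCESSES

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorems of Berkes and Horváth on the consistency and asymptotic normality of non-Gaussian quasi-maximum likelihood estimators in GARCH$(p,q)$ models. Looking back to the last innovation that was not small, we show that the ratio of the true to the fitted volatility has moments of every order, uniformly on the parameter set. After that, one integrable bound controls the criterion function and its Hessian on the whole set. The proof also needs fewer assumptions than the original one.

**1. Introduction.** The GARCH$(p,q)$ model of Bollerslev (1986) is given by

$$y_k=\sigma_k\varepsilon_k, \tag{1.1}$$

$$\sigma_k^2=\omega+\sum_{1\le i\le p}\alpha_iy_{k-i}^2+\sum_{1\le j\le q}\beta_j\sigma_{k-j}^2, \tag{1.2}$$

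where $\sigma_k>0$, the parameter $\boldsymbol\theta=(\omega,\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q)$ has positive coordinates and

$$\varepsilon_k,\ -\infty<k<\infty,\ \text{ are independent and identically distributed.} \tag{1.3}$$

Put $\mathbf X_k=(\sigma_{k+1}^2,\dots,\sigma_{k-q+2}^2,y_k^2,\dots,y_{k-p+2}^2)^T$. (If $p$ or $q$ equals 1, we add a zero coefficient, for the purpose of this representation only.) Then

$$\mathbf X_k=A_k\mathbf X_{k-1}+\mathbf b,\qquad \mathbf b=(\omega,0,\dots,0)^T. \tag{1.4}$$

The first row of $A_k$ is $(\beta_1+\alpha_1\varepsilon_k^2,\beta_2,\dots,\beta_q,\alpha_2,\dots,\alpha_p)$, row $q+1$ is $(\varepsilon_k^2,0,\dots,0)$, and the other rows shift a coordinate down by one place. We suppose that

$$E|\varepsilon_0^2|^\kappa<\infty\quad\text{for some }\kappa>0 \tag{1.5}$$

and, with $\|\cdot\|$ denoting the operator norm,

$$\inf_{n\ge1}\frac1{n+1}E\log\|A_0A_1\cdots A_n\|<0. \tag{1.6}$$

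Condition (1.6) is the stationarity criterion of Bougerol and Picard (1992). In what follows, $(y_k,\sigma_k)$ is the stationary solution of (1.1)–(1.3).

The Gaussian quasi-maximum likelihood estimator of $\boldsymbol\theta$ was analyzed by Lee and Hansen (1994) and Lumsdaine (1996) for $p=q=1$. General orders were treated by Berkes, Horváth and Kokoszka (2003), Francq and Zakoïan (2004) and Straumann and Mikosch (2006). Berkes and Horváth (2004) replaced the normal density by a general positive function $h$. Their proof uses fourteen lemmas, six of them imported from Berkes, Horváth and Kokoszka (2003). Related estimators were later studied under other sets of conditions by Mukherjee (2008), Francq and Zakoïan (2013) and Fan, Qi and Xiu (2014). Our aim is to prove the results of Berkes and Horváth (2004) in full, using only the ergodic theorem and the martingale central limit theorem.

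To define the estimator, fix $0<\underline u<\overline u$ and $q\underline u<\rho_0<1$. Let $U$ be the compact convex set of all $\mathbf u=(x,s_1,\dots,s_p,t_1,\dots,t_q)\in[\underline u,\overline u]^{p+q+1}$ with $t_1+\dots+t_q\le\rho_0$. Write $S(z)=\sum s_iz^i$ and $T(z)=\sum t_jz^j$, and let $\alpha(z)$ and $\beta(z)$ be these polynomials at $\mathbf u=\boldsymbol\theta$. The coefficients of Berkes and Horváth (2004), which they introduce recursively, are

$$c_0(\mathbf u)=\frac{x}{1-T(1)},\qquad \sum_{i\ge1}c_i(\mathbf u)z^i=\frac{S(z)}{1-T(z)}=\sum_{j\ge0}S(z)T(z)^j. \tag{1.7}$$

Set

$$w_k(\mathbf u)=c_0(\mathbf u)+\sum_{1\le i<\infty}c_i(\mathbf u)y_{k-i}^2,\qquad \hat w_k(\mathbf u)=c_0(\mathbf u)+\sum_{1\le i<k}c_i(\mathbf u)y_{k-i}^2 .$$

The estimator $\hat{\boldsymbol\theta}_n$ is any measurable maximizer over $U$ of

$$\hat L_n(\mathbf u)=\frac1n\sum_{1<k\le n}\log\Big\{\hat w_k^{-1/2}(\mathbf u)\,h\big(y_k\hat w_k^{-1/2}(\mathbf u)\big)\Big\}.$$

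The remaining assumptions on the process are

$$\boldsymbol\theta\text{ is an interior point of }U, \tag{1.8}$$

$$\alpha(z)\text{ and }1-\beta(z)\text{ are coprime}, \tag{1.9}$$

$$\varepsilon_0^2\text{ is not a.s. constant}, \tag{1.10}$$

$$P\{\varepsilon_0=0\}=0. \tag{1.11}$$

Let $g(y,t)=\log\{th(yt)\}$ for $t>0$, and let $g_1$, $g_2$ be its first two derivatives in $t$. We require that $g_1$ exist and that, for some $0\le\nu<\infty$ and some function $C$ with $EC(\varepsilon_0)<\infty$,

$$|g_1(y,t)|\le C(y)(t^\nu+1)/t\quad\text{for all }y\in\mathbb R,\ t>0. \tag{1.12}$$

The scale of the innovations is tied to $h$ by

$$E\{g(\varepsilon_0,t)-g(\varepsilon_0,1)\}<0\quad\text{for all }t>0,\ t\ne1. \tag{1.13}$$

This expectation exists by (1.12).

THEOREM 1.1. *Under* (1.5), (1.6) *and* (1.8)–(1.13), *we have* $\hat{\boldsymbol\theta}_n\to\boldsymbol\theta$ *a.s.*

For the limit distribution we add

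$$g_2\text{ is continuous in }t\text{ and }|g_2(y,t)|\le C(y)(t^\nu+1)/t^2\text{ for all }y\in\mathbb R,\ t>0, \tag{1.14}$$

$$0<Eg_1^2(\varepsilon_0,1)<\infty\quad\text{and}\quad Eg_2(\varepsilon_0,1)\ne0. \tag{1.15}$$

Primes denote gradients (row vectors) and Hessians with respect to $\mathbf u$, and $|\cdot|$ is the maximum norm. Put

$$\tau^2=\frac{Eg_1^2(\varepsilon_0,1)}{(Eg_2(\varepsilon_0,1))^2},\qquad \mathbf A=E\left(\frac{w_0'(\boldsymbol\theta)}{w_0(\boldsymbol\theta)}\right)^T\frac{w_0'(\boldsymbol\theta)}{w_0(\boldsymbol\theta)}.$$

THEOREM 1.2. *Under* (1.5), (1.6) *and* (1.8)–(1.15), *the matrix* $\mathbf A$ *is finite and nonsingular, and*

$$n^{1/2}(\hat{\boldsymbol\theta}_n-\boldsymbol\theta)\xrightarrow{\mathcal D}\mathbf N(\mathbf 0,4\tau^2\mathbf A^{-1}).$$

Both theorems are proved in Section 4.

REMARK 1.1. These statements contain Theorems 1.1 and 1.2 of Berkes and Horváth (2004). Their bounds on $g_1$ and $g_2$ give (1.12) and the bound in (1.14), with $\nu=\max(\nu_1,\nu_2)$ and $C=2(C_1+C_2)$. Their condition $P\{\varepsilon_0^2\le t\}=o(t^\mu)$ implies (1.11), and the existence of their third derivative implies the continuity of $g_2$. We do not need the rate $t^\mu$, the restriction $\nu_1<2\kappa$, the bound on $E|\log h(\varepsilon_0t)|$ or any third derivative.

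REMARK 1.2. The main difficulty is the ratio $\sigma_k^2/w_k(\mathbf u)$. Berkes and Horváth (2004) need two estimates for it. One holds on all of $U$ but only for moments of order less than $\kappa$. The other gives high moments, but only near $\boldsymbol\theta$. Francq and Zakoïan (2004) also use a local estimate. They avoid the global one, and with it (1.11), because the Gaussian criterion is bounded from above, a property that (1.12) does not provide.

Here Lemma 3.3, whose proof takes a few lines, gives every moment on all of $U$. We also write the criterion in terms of the logarithm of the ratio, so that no positive powers of $w_k(\mathbf u)/\sigma_k^2$ arise. As a result there is no localization and no matching of exponents, and both theorems rest on the same bound.

REMARK 1.3. To our knowledge, Lemma 3.3 and its proof by stopping are new. Its starting point, inequality (3.5), comes from Berkes, Horváth and Kokoszka (2003), who iterate it a fixed number of times; see also Robinson and Zaffaroni (2006). The other ingredients are known, and we prove them for completeness. Lemmas 3.1, 3.2 and 3.5 are versions of results of Berkes, Horváth and Kokoszka (2003). The fractional power device in Lemma 3.4 is the one used by Francq and Zakoïan (2004). Avoiding third derivatives by a uniform ergodic theorem follows Straumann and Mikosch (2006).

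**2. Examples.** In both examples we assume (1.6) and (1.8)–(1.11). Constant factors in $h$ do not affect the estimator and are omitted.

EXAMPLE 2.1. Take $h(t)=\exp(-|t|^d/d)$ with $d>0$, and suppose that $E|\varepsilon_0|^d=1$. Then

$$tg_1(y,t)=1-|yt|^d,\qquad t^2g_2(y,t)=-1-(d-1)|yt|^d,$$

so (1.12) and (1.14) hold with $\nu=d$ and $C(y)=(1+d)(1+|y|^d)$. The expectation in (1.13) equals $\log t-(t^d-1)/d$, which is negative for $t\ne1$. Hence $\hat{\boldsymbol\theta}_n$ is strongly consistent, whereas the restriction $\nu_1<2\kappa$ would call for a moment of order greater than $d$. If $E|\varepsilon_0|^{2d}<\infty$, Theorem 1.2 applies with $\tau^2=(E|\varepsilon_0|^{2d}-1)/d^2$. The choices $d=2$ and $d=1$ give the normal and the two-sided exponential densities.

EXAMPLE 2.2. Take $h(t)=(1+|t|)^{-\vartheta}$ with $\vartheta>1$. Suppose that (1.5) holds and $E\{|\varepsilon_0|/(1+|\varepsilon_0|)\}=1/\vartheta$. With $v=|yt|/(1+|yt|)$, the functions $tg_1=1-\vartheta v$ and $t^2g_2=-1+\vartheta v^2$ are bounded. Moreover, $tEg_1(\varepsilon_0,t)$ is strictly decreasing and vanishes at $t=1$, which gives (1.13). Finally, (1.15) follows from (1.10) and $v^2<v$ for $y\neq0$. Thus both theorems apply, however slowly $P\{\varepsilon_0^2\le t\}$ tends to zero as $t\to0$.

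**3. Preliminary results.** Throughout this section (1.5), (1.6) and (1.8)–(1.11) are in force. The letter $K$ stands for finite constants that do not depend on $i$, $k$, $n$ or $\mathbf u$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by $\{\varepsilon_j,j\le k\}$, and let $D$ be the backward shift in $k$.

LEMMA 3.1. *The variable $\sigma_k$ is a fixed measurable function of $(\varepsilon_{k-1},\varepsilon_{k-2},\dots)$, and $E|y_0^2|^\delta<\infty$ for some $0<\delta\le1$.*

PROOF. Let $\Pi_n=A_0A_{-1}\cdots A_{-n+1}$, with $\Pi_0$ the identity matrix. By (1.6), $E\log\|\Pi_l\|<0$ for some $l$, and by (1.5), $E\|\Pi_l\|^\kappa<\infty$. As $\delta\downarrow0$, the quotient $(\|\Pi_l\|^\delta-1)/\delta$ decreases to $\log\|\Pi_l\|$. By monotone convergence, $E\|\Pi_l\|^\delta<1$ for some $0<\delta\le\min(\kappa,1)$. Splitting $\Pi_n$ into independent blocks of length $l$, we see that $E\|\Pi_n\|^\delta$ decays geometrically. Iterating (1.4) gives

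$$\mathbf X_0=\sum_{0\le j<n}\Pi_j\mathbf b+\Pi_n\mathbf X_{-n},$$

and the last term tends to zero in probability by stationarity. Hence $\mathbf X_0=\sum_{j\ge0}\Pi_j\mathbf b$ and $E|\mathbf X_0|^\delta\le K\sum_jE\|\Pi_j\|^\delta<\infty$. The same expansion holds at every time $k$. $\square$

Consequently, every sequence obtained by applying a fixed measurable function to $(y_j,\sigma_j,\varepsilon_j)_{j\le k}$ is stationary and ergodic.

LEMMA 3.2. *There is $0<\rho<1$ such that, on $U$ and for all $i\ge1$,*

$$c_i\ge\underline u^{\,i}\quad\text{and}\quad c_i+|c_i'|+|c_i''|\le Ki^2c_i\le K\rho^i. \tag{3.1}$$

*The variable $Y_k=1+\sum_{i\ge1}\rho^iy_{k-i}^2$ has a finite moment of order $\delta$. Almost surely, $w_k$ is twice continuously differentiable on $U$ and*

$$\underline u\le\hat w_k(\mathbf u)\le w_k(\mathbf u)\le KY_k, \tag{3.2}$$

$$w_k(\mathbf u)=x+S(D)y_k^2+T(D)w_k(\mathbf u), \tag{3.3}$$

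$$w_k(\boldsymbol\theta)=\sigma_k^2. \tag{3.4}$$

PROOF. By (1.7), $c_i$ is a polynomial in $\mathbf u$ of degree at most $i$, with nonnegative coefficients, and one of its terms is $s_1t_1^{i-1}$. On $U$, a partial derivative of any of its monomials is at most $i/\underline u$ times that monomial. This proves the first two inequalities in (3.1). Choose $z>1$ with $z^q\rho_0<1$. Then $c_iz^i\le S(z)/(1-T(z))\le K$, so the last inequality holds for any $\rho\in(1/z,1)$.

Next, $EY_k^\delta\le1+E|y_0^2|^\delta\sum_i\rho^{i\delta}<\infty$. Since $c_0$ is smooth and $c_0\ge\underline u$ on $U$, we get (3.2), and the series for $w_k$ may be differentiated twice term by term. Multiplying (1.7) by the denominators gives (3.3).

By (1.2) and (3.3), $d_k=w_k(\boldsymbol\theta)-\sigma_k^2$ satisfies $d_k=\beta(D)d_k$. Since $\beta(1)\le\rho_0$, the variables $\Delta_k=\max_{1\le j\le q}|d_{k-j}|$ satisfy $\Delta_{k+q}\le\rho_0\Delta_k$. They are finite and identically distributed, so they vanish a.s. $\square$

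The next lemma is the key step.

LEMMA 3.3. *All moments of $R_k=\sup_{\mathbf u\in U}\sigma_k^2/w_k(\mathbf u)$ are finite.*

PROOF. By (1.2), $\sigma_j^2\ge\max(\omega,\alpha_1y_{j-1}^2,\beta_1\sigma_{j-1}^2)$ for all $j$. Hence each term on the right of (1.2), other than $\alpha_1y_{k-1}^2$, is at most $K\sigma_{k-1}^2$. So there is a constant $B$ with

$$\sigma_k^2\le B(1+\varepsilon_{k-1}^2)\sigma_{k-1}^2\quad\text{for all }k. \tag{3.5}$$

Let $m\geq1$. By (1.11) we can choose $0<a\le1$ so small that $\pi=P\{\varepsilon_0^2\le a\}<\min\{1,(\underline u/2B)^m\}$. Let $N$ be the smallest $i\ge1$ with $\varepsilon_{k-i}^2>a$, and apply (3.5) $N$ times. The first $N-1$ factors $1+\varepsilon_{k-i}^2$ are at most 2, and the last is at most $2\varepsilon_{k-N}^2/a$. Therefore

$$\sigma_k^2\le a^{-1}(2B)^Ny_{k-N}^2,\qquad\text{while}\qquad w_k(\mathbf u)\ge\underline u^{\,N}y_{k-N}^2$$

by (3.1). Thus $R_k\le a^{-1}(2B/\underline u)^N$. Since $P\{N=i\}\le\pi^{i-1}$, we conclude that $ER_k^m<\infty$. $\square$

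Define

$$r_k(\mathbf u)=\log\frac{w_k(\mathbf u)}{\sigma_k^2},\qquad Z_k=1+R_k+\sup_{\mathbf u\in U}\big(|r_k(\mathbf u)|+|r_k'(\mathbf u)|+|r_k''(\mathbf u)|\big).$$

By Lemma 3.1, $r_k$ and $Z_k$ are $\mathcal F_{k-1}$-measurable, and so are independent of $\varepsilon_k$.

LEMMA 3.4. *All moments of $Z_k$ are finite.*

PROOF. We have $-R_k\le r_k\le\log(KY_k/\omega)$, and both bounds have all moments by Lemmas 3.2 and 3.3. Also, $r_k'=w_k'/w_k$ and $r_k''=w_k''/w_k-(r_k')^Tr_k'$. Using (3.1), $c_iy_{k-i}^2\le w_k$ and $w_k\ge\underline u$, we get, for any $m\ge1$,

$$\frac{|w_k'|+|w_k''|}{w_k}\le K+K\sum_{i\ge1}i^2\min(1,\rho^iy_{k-i}^2)\le K+K\sum_{i\ge1}i^2(\rho^iy_{k-i}^2)^{\delta/m}.$$

The last series does not involve $\mathbf u$. Its $L^m$ norm is at most $(E|y_0^2|^\delta)^{1/m}\sum_ii^2\rho^{i\delta/m}<\infty$. $\square$

In particular, $\mathbf A=E\,r_0'(\boldsymbol\theta)^Tr_0'(\boldsymbol\theta)$ is finite.

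LEMMA 3.5. *If $\mathbf u\in U$ and $r_0(\mathbf u)=0$ a.s., then $\mathbf u=\boldsymbol\theta$. Moreover, $\mathbf A$ is nonsingular.*

PROOF. Let $\mathbf V_k=(1,y_{k-1}^2,\dots,y_{k-p}^2,\sigma_{k-1}^2,\dots,\sigma_{k-q}^2)$. If $r_0(\mathbf u)=0$ a.s., then $w_k(\mathbf u)=\sigma_k^2$ for all $k$, and subtracting (1.2) from (3.3) gives $\mathbf V_k(\mathbf u-\boldsymbol\theta)^T=0$. If $\mathbf v\mathbf A\mathbf v^T=0$, then $w_k'(\boldsymbol\theta)\mathbf v^T=0$ for all $k$. Differentiating (3.3) gives $\mathbf V_k=(1-\beta(D))w_k'(\boldsymbol\theta)$, so $\mathbf V_k\mathbf v^T=0$. Both assertions therefore follow once we show that $\mathbf V_k\mathbf v^T=0$ a.s. for all $k$ forces $\mathbf v=\mathbf 0$.

Write this relation as $v_0+\varphi(D)y_k^2+\psi(D)\sigma_k^2=0$, where $\varphi$ and $\psi$ are polynomials with $\psi(0)=0$ and $\deg\psi\le q$. Applying $1-\beta(D)$ and using (1.2), we find that $Q(D)y_k^2$ is constant, where $Q=(1-\beta)\varphi+\alpha\psi$.

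Suppose that $Q\ne0$, and let $j$ be the lowest power occurring in $Q$. Then $y_{k-j}^2$, and hence $\varepsilon_{k-j}^2=y_{k-j}^2/\sigma_{k-j}^2$, is $\mathcal F_{k-j-1}$-measurable. So $\varepsilon_{k-j}^2$ is independent of itself, contrary to (1.10). Thus $Q=0$, and by (1.9), $1-\beta$ divides $\psi$. Since $1-\beta$ has degree $q$ and $\psi(0)=0$, we get $\psi=0$. Then $\varphi=0$ and $v_0=0$. $\square$

**4. Proofs.** We use two standard results.

(E) *If $F_k$ is a stationary ergodic sequence of random continuous functions from $U$ to a Euclidean space and $E\sup_U|F_0|<\infty$, then $EF_0$ is continuous and $n^{-1}\sum_{k\le n}F_k\to EF_0$ uniformly on $U$, a.s.* See Ranga Rao (1962) or Theorem 2.7 of Straumann and Mikosch (2006). It is the ordinary ergodic theorem, applied at the points of a finite net and to the modulus of continuity of $F_k$.

(M) *If $\boldsymbol\xi_k$ is a stationary ergodic sequence of martingale differences with finite nonsingular covariance matrix $\boldsymbol\Sigma$, then $n^{-1/2}\sum_{k\le n}\boldsymbol\xi_k\xrightarrow{\mathcal D}\mathbf N(\mathbf 0,\boldsymbol\Sigma)$.* This is Theorem 23.1 of Billingsley (1968) combined with the Cramér–Wold device.

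Let $G(y,r)=g(y,e^{-r/2})-g(y,1)$, and let $G_1$, $G_2$ be its derivatives in $r$. With $t=e^{-r/2}$,

$$G_1=-tg_1/2,\qquad G_2=(tg_1+t^2g_2)/4. \tag{4.1}$$

Hence

$$|G_j(y,r)|\le C(y)(1+e^{-\nu r/2}) \tag{4.2}$$

holds for $j=1$ under (1.12), and for $j=2$ if (1.14) holds as well. Put $\hat r_k=\log(\hat w_k/\sigma_k^2)$ and

$$\ell_k(\mathbf u)=G(\varepsilon_k,r_k(\mathbf u)),\qquad \hat\ell_k(\mathbf u)=G(\varepsilon_k,\hat r_k(\mathbf u)),\qquad L_n=\frac1n\sum_{1<k\le n}\ell_k .$$

The $k$th summand of $\hat L_n$ equals $\hat\ell_k(\mathbf u)+g(\varepsilon_k,1)-\log\sigma_k$. Thus $\hat{\boldsymbol\theta}_n$ maximizes $\sum_{1<k\le n}\hat\ell_k$. Under (1.14), the chain rule gives

$$\ell_k'=G_1(\varepsilon_k,r_k)r_k',\qquad \ell_k''=G_2(\varepsilon_k,r_k)(r_k')^Tr_k'+G_1(\varepsilon_k,r_k)r_k''. \tag{4.3}$$

LEMMA 4.1. *Under the conditions of Theorem* 1.1,

$$E\sup_U|\ell_0|<\infty\quad\text{and}\quad\sum_{k>1}\sup_U|\ell_k-\hat\ell_k|<\infty\quad a.s.$$

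*If* (1.14) *also holds, then*

$$E\sup_U|\ell_0''|<\infty\quad\text{and}\quad\sum_{k>1}\sup_U|\ell_k'-\hat\ell_k'|<\infty\quad a.s.$$

PROOF. For $r$ between $0$ and $r_0(\mathbf u)$ we have $e^{-r}\le Z_0$. By $G(y,0)=0$, the mean value theorem, (4.2) and (4.3), both $|\ell_0|$ and $|\ell_0''|$ are at most $KC(\varepsilon_0)Z_0^{\nu/2+2}$. This bound is integrable by independence and Lemma 3.4.

By (3.1), $|w_k-\hat w_k|+|w_k'-\hat w_k'|\le K\rho^kY_1$. Since $w_k\ge\hat w_k\ge\underline u$ and

$$r_k'-\hat r_k'=\{(w_k'-\hat w_k')-r_k'(w_k-\hat w_k)\}/\hat w_k,$$

it follows that $|r_k-\hat r_k|+|r_k'-\hat r_k'|\le K\rho^kY_1Z_k$. For $r$ between $\hat r_k$ and $r_k$ we have $e^{-r}\le\sigma_k^2/\underline u\le KY_k$. Apply the mean value theorem and (4.2) to

$$\ell_k-\hat\ell_k=G(\varepsilon_k,r_k)-G(\varepsilon_k,\hat r_k),$$

$$\ell_k'-\hat\ell_k'=\{G_1(\varepsilon_k,r_k)-G_1(\varepsilon_k,\hat r_k)\}r_k'+G_1(\varepsilon_k,\hat r_k)(r_k'-\hat r_k').$$

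Both differences are then bounded on $U$ by $KY_1\rho^kW_k$, where $W_k=C(\varepsilon_k)Y_k^{\nu/2}Z_k^2$. Each factor of $W_k$ has a finite moment of some positive order, so $EW_0^\eta<\infty$ for some $0<\eta\le1$. Hence $E(\sum_k\rho^kW_k)^\eta\le EW_0^\eta\sum_k\rho^{k\eta}<\infty$, and both series converge a.s. $\square$

PROOF OF THEOREM 1.1. By (E) and Lemma 4.1, $n^{-1}\sum_{1<k\le n}\hat\ell_k$ converges a.s., uniformly on $U$, to the continuous function $L=E\ell_0$. Let $M(r)=EG(\varepsilon_0,r)$. Then $M(0)=0$, and $M(r)<0$ for $r\ne0$ by (1.13). By independence, $L(\mathbf u)=EM(r_0(\mathbf u))$. So (3.4) gives $L(\boldsymbol\theta)=0$, and Lemma 3.5 gives $L(\mathbf u)<0$ for $\mathbf u\ne\boldsymbol\theta$. Since $U$ is compact, the maximizers $\hat{\boldsymbol\theta}_n$ converge to $\boldsymbol\theta$ a.s. $\square$

PROOF OF THEOREM 1.2. The assertions about $\mathbf A$ are contained in Lemmas 3.4 and 3.5. By (4.2), $M$ can be differentiated under the expectation. As $M$ is maximal at $0$, we get $Eg_1(\varepsilon_0,1)=-2M'(0)=0$. Since $r_k(\boldsymbol\theta)=0$, relations (4.1) and (4.3) and independence yield

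$$\ell_k'(\boldsymbol\theta)=-\tfrac12g_1(\varepsilon_k,1)r_k'(\boldsymbol\theta),\qquad \mathbf H:=E\ell_0''(\boldsymbol\theta)=\tfrac14Eg_2(\varepsilon_0,1)\,\mathbf A.$$

The matrix $\mathbf H$ is nonsingular by (1.15). The $\ell_k'(\boldsymbol\theta)$ are martingale differences with respect to $\mathcal F_k$, so by (M),

$$n^{1/2}L_n'(\boldsymbol\theta)\xrightarrow{\mathcal D}\mathbf N(\mathbf 0,\boldsymbol\Sigma),\qquad\boldsymbol\Sigma=\tfrac14Eg_1^2(\varepsilon_0,1)\,\mathbf A. \tag{4.4}$$

By Theorem 1.1 and (1.8), almost surely $\hat{\boldsymbol\theta}_n$ is an interior point of $U$ for all large $n$, and then $\sum_{1<k\le n}\hat\ell_k'(\hat{\boldsymbol\theta}_n)=\mathbf 0$. Lemma 4.1 now gives $L_n'(\hat{\boldsymbol\theta}_n)=O(1/n)$ a.s. Because $U$ is convex,

$$L_n'(\hat{\boldsymbol\theta}_n)-L_n'(\boldsymbol\theta)=(\hat{\boldsymbol\theta}_n-\boldsymbol\theta)\mathbf H_n,\qquad\mathbf H_n=\int_0^1L_n''\big(\boldsymbol\theta+s(\hat{\boldsymbol\theta}_n-\boldsymbol\theta)\big)\,ds.$$

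Applying (E) to $\ell_k''$ and using Theorem 1.1, we obtain $\mathbf H_n\to\mathbf H$ a.s. Thus, almost surely for large $n$,

$$n^{1/2}(\hat{\boldsymbol\theta}_n-\boldsymbol\theta)=-\{n^{1/2}L_n'(\boldsymbol\theta)+O(n^{-1/2})\}\mathbf H_n^{-1}.$$

By (4.4) and Slutsky's lemma, the limit law is centered normal with covariance matrix $\mathbf H^{-1}\boldsymbol\Sigma\mathbf H^{-1}=4\tau^2\mathbf A^{-1}$. $\square$
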